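\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem*{JT}{Jung's theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{conv*}{Convention}

\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}

\begin{document}

\title[Flip unitaries and the generalized Jung property]{Flip unitaries and the generalized Jung property for II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atkinson, Goldbring, and Kunnawalkam Elayavalli proved that a separable $\R^\U$-embeddable II$_1$ factor $N$ is hyperfinite as soon as all of its embeddings into $N^\U$ are conjugate by automorphisms. We give a short, self-contained proof of this theorem. It needs no model theory, no Continuum Hypothesis, no property (T) or expanders, and neither Jung's theorem nor Connes' theorem on injective factors. The key is to follow a single unitary, which flips a matrix algebra into its commutant. The same argument recovers their theorem that elementary embeddings into $\R^\U$ have factorial relative commutant.
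\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Much can be learned about a II$_1$ factor from the number of ways in which it sits inside an ultrapower. Let $\R$ be the hyperfinite II$_1$ factor, and call a separable II$_1$ factor \textbf{embeddable} when it admits an embedding into the ultrapower $\R^\U$. Up to unitary equivalence, $\R$ has just one such embedding, and Jung found that this singles it out:

\begin{JT}[\cite{jung}]
An embeddable II$_1$ factor whose embeddings into $\R^\U$ are all unitarily equivalent is isomorphic to $\R$.
\end{JT}

Following \cite{AGKE}, a separable II$_1$ factor $N$ is said to have:
\begin{enumerate}
\item the \textbf{Jung property} if, for all embeddings $\pi,\rho:N\hookrightarrow N^\U$, there is a unitary $u\in N^\U$ with $\rho=u\pi(\cdot)u^*$;
\item the \textbf{generalized Jung property} if, for all such $\pi$ and $\rho$, there is an automorphism $\alpha$ of $N^\U$ with $\rho=\alpha\circ\pi$.
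\end{enumerate}
Atkinson and Kunnawalkam Elayavalli \cite{AKE} showed that no embeddable factor other than $\R$ has the first property. The second is harder to exploit, since an automorphism of $N^\U$ need not act on representing sequences. Our purpose is to give a simple proof of the main theorem of Atkinson, Goldbring, and Kunnawalkam Elayavalli:\footnote{They also produce a non-embeddable factor with the generalized Jung property, by unrelated methods. We do not discuss that result.}

\begin{thm*}[{\cite[Theorem 3.2.5]{AGKE}}]
Among separable embeddable II$_1$ factors, $\R$ is the only one with the generalized Jung property.
\end{thm*}

The Continuum Hypothesis (CH) is a standing assumption in \cite{AGKE}. Our proof of the theorem does not require it.

\begin{conv*}
We fix an arbitrary nonprincipal ultrafilter $\U$ on $\mathbb N=\{1,2,\dots\}$. CH is assumed only in \S\S\ref{ee}.
\end{conv*}

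The original proof has four parts. A chain of iterated ultrapowers shows that $N$ is elementarily equivalent to $\R$. A theorem of Brown \cite[Theorem 6.9]{brown}, based on free products with the property (T) factor $L(SL_3(\mathbb Z))$, enlarges a copy of $N$ in $\R^\U$ to a separable algebra with factorial relative commutant. Heirs of types then carry factoriality back to $N$. Finally one applies \cite[Corollary 5.3]{brown}, which rests on Brown's convex structure, on Jung's theorem, and thereby on Connes' theorem \cite{connes}. The middle two parts have since been revisited: Goldbring and Hart \cite{GH20} reduced the amount of elementary equivalence needed, and Goldbring, Jekel, Kunnawalkam Elayavalli, and Pi \cite{GJKP} gave an approach through spectral gap and quantum expanders.\footnote{Ando and Goldbring \cite[\S 4]{AG} likewise use spectral gap in matrix algebras to study factors elementarily equivalent to $\R$.}

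The proof given here takes place inside $N^\U$ and has three steps.
\begin{enumerate}
\item Embed $N$ by a map $\pi$ into an ultraproduct of matrix algebras $B_k\subseteq N$, and let $w=(w_k)_\U$, where the unitary $w_k$ moves $B_k$ into its commutant. Only scalars commute with both $w$ and $\pi(N)'\cap N^\U$. The existence of such an element is preserved by automorphisms, so the diagonal embedding has one too.
\item A nonscalar element of the center of $N'\cap N^\U$ could be reindexed so as to commute with any given element of $N^\U$. Hence $N'\cap N^\U$ is a factor, and then so is the relative commutant of every embedding.
\item Applied to direct sums of $\pi$ and the diagonal embedding, this makes the two unitarily equivalent. Thus conjugates of the $B_k$ approximate $N$.
\end{enumerate}

Step (1) is what removes the need for property (T) or expanders. The unitaries $w_k$ are old: they witness the inner asymptotic commutativity of $\R$ (see \cite{ZM} and \cite[\S 6]{AGKE}). We have not seen them used for the present purpose. Step (2) is a reindexing argument of a standard kind, in the tradition of Dixmier and Lance \cite{DL}, and takes the place of the heirs in \cite[Theorem 3.2.2]{AGKE} and \cite[Proposition 4.12]{GH17}. Step (3) is Brown's direct sum argument \cite[\S 5]{brown} with the convex structure left out. The plan of reaching unitary equivalence through factorial commutants is that of \cite{AGKE}.

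Steps (1) and (2) also recover the progress made in \cite{AGKE} on Popa's question, which asks whether each embeddable factor has an embedding into $\R^\U$ with factorial relative commutant:

\begin{cor*}[{\cite[Corollary 3.2.3]{AGKE}}]
Assume CH. The image of an elementary embedding of a separable II$_1$ factor into $\R^\U$ has factorial relative commutant.
\end{cor*}

We collect the textbook background in \S\ref{prelim}. Steps (1) and (2) occupy \S\ref{commutants}, and \S\ref{main} contains step (3) and the proofs of the two results above.

\section{II$_1$ factors and their ultrapowers}\label{prelim}

\subsection{Notation and standard facts}

The letters $N$ and $P$ always stand for II$_1$ factors with separable predual. We write $\tau$ for the trace, $\|x\|_2=\tau(x^*x)^{1/2}$, $[x,y]=xy-yx$, and $(P)_1$ for the operator norm unit ball of $P$. An \textbf{embedding} of one II$_1$ factor into another is a unital $*$-homomorphism; it preserves the trace, by uniqueness of the latter.

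The \textbf{ultrapower} $P^\U$ is the II$_1$ factor of bounded sequences in $P$ modulo those with $\lim_{k\to\U}\|x_k\|_2=0$. The class of a sequence is written $(x_k)_\U$. Contractions lift to sequences of contractions, and unitaries to sequences of unitaries. We regard $P$ as a subalgebra of $P^\U$ through the \textbf{diagonal embedding} $x\mapsto(x)_\U$. For subalgebras $B_k\subseteq P$, the algebra $\prod_\U B_k\subseteq P^\U$ consists of the classes of bounded sequences with $x_k\in B_k$.

A \textbf{matrix subfactor} is a unital $*$-subalgebra isomorphic to some $\mathbb M_n(\mathbb C)$. Recall that a II$_1$ factor contains $\R$ and every $\mathbb M_n(\mathbb C)$ unitally, and that any two unital embeddings of $\mathbb M_n(\mathbb C)$ into it are unitarily equivalent. If $B\subseteq P$ is a matrix subfactor, then $B'\cap P$ is a II$_1$ factor and $P=B\otimes(B'\cap P)$. The one structure theorem that we use is the uniqueness of $\R$:

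\begin{fact}[Murray--von Neumann \cite{MvN}]\label{mvn}
$N\cong\R$ if and only if, for each finite $F\subseteq N$ and $\epsilon>0$, there is a matrix subfactor $B\subseteq N$ such that every element of $F$ is within $\epsilon$ of $B$ in $\|\cdot\|_2$.
\end{fact}

We also need the usual averaging estimate.

\begin{fact}\label{average}
If $G$ is a group of unitaries in $P$ with $G'\cap P=\mathbb C$, then
\[\|x-\tau(x)\|_2\leq\sup_{g\in G}\|[x,g]\|_2\qquad(x\in P).\]
\end{fact}

\begin{proof}
The $\|\cdot\|_2$-closed convex hull of $\{gxg^*:g\in G\}$ lies in $P$, and all of its points are within the above supremum of $x$. Its unique point of least $\|\cdot\|_2$-norm commutes with $G$ and has trace $\tau(x)$, so it equals $\tau(x)$.
\end{proof}

\subsection{Matricial embeddings}

\begin{defn}
An embedding $\pi:N\hookrightarrow P^\U$ is \textbf{matricial} if there are matrix subfactors $B_k\subseteq P$ with $\pi(N)\subseteq\prod_\U B_k$.
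\end{defn}

Since unitaries lift, a unitary conjugate of a matricial embedding is matricial.

\begin{lem}\label{matricial}
Every embedding $\pi:N\hookrightarrow\R^\U$ is matricial. In particular, an embeddable $N$ has a matricial embedding into $N^\U$.
\end{lem}

\begin{proof}
Take a $\|\cdot\|_2$-dense sequence $(a_j)$ in $(N)_1$ and write $\pi(a_j)=(a_{j,k})_\U$. Choose a matrix subfactor $B_k\subseteq\R$ within $1/k$ of each of $a_{1,k},\dots,a_{k,k}$, and let $E_k$ be the trace-preserving conditional expectation onto $B_k$. The $\|\cdot\|_2$-contraction $(x_k)_\U\mapsto(E_k(x_k))_\U$ fixes each $\pi(a_j)$, hence all of $\pi(N)$. For the second statement, include $\R$ in $N$.
\end{proof}

The easy direction of the main theorem is the following well-known fact.

\begin{fact}\label{easy}
$\R$ has the Jung property.
\end{fact}

\begin{proof}
Let $\pi,\rho:\R\hookrightarrow\R^\U$ be embeddings. Choose a $\|\cdot\|_2$-dense sequence $(a_j)$ in $(\R)_1$ from an increasing union of matrix subfactors. Lift $\pi(a_j)$ and $\rho(a_j)$ to contractions $b_{j,k}$ and $c_{j,k}$, and for unitaries $u\in\R$ put $f_k(u)=\sum_j2^{-j}\|ub_{j,k}u^*-c_{j,k}\|_2$. As $\pi$ and $\rho$ are unitarily equivalent on every matrix subfactor, $\lim_{k\to\U}\inf f_k=0$. If $f_k(u_k)<\inf f_k+1/k$, then $(u_k)_\U$ conjugates $\pi$ to $\rho$.
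\end{proof}

\section{Factorial relative commutants}\label{commutants}

\subsection{The flip unitary}

The relative commutant of a matricial embedding may well have a center. However, one further element is enough to make it irreducible.

\begin{lem}\label{flip}
Let $\pi:N\hookrightarrow P^\U$ be matricial. Then $\pi(N)'\cap P^\U$ is infinite-dimensional, and there is $w\in P^\U$ such that only scalars commute with both $w$ and $\pi(N)'\cap P^\U$.
\end{lem}

\begin{proof}
Say $\pi(N)\subseteq B:=\prod_\U B_k$ with each $B_k$ a matrix subfactor. Set $C_k:=B_k'\cap P$ and $C:=\prod_\U C_k$. Then $C$ is a II$_1$ factor contained in $\pi(N)'\cap P^\U$. Since $C_k$ contains a unital copy of $B_k$, there is a unitary $w_k\in P$ with $w_kB_kw_k^*\subseteq C_k$.\footnote{For instance, the flip $\sum_{i,j}e_{ij}f_{ji}$, where $(e_{ij})$ and $(f_{ij})$ are matrix units for $B_k$ and for its copy.} Put $w:=(w_k)_\U$.

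Suppose that $x=(x_k)_\U$ commutes with $w$ and with $C$. Then it also commutes with $B\subseteq w^*Cw$. The products of a unitary of $B_k$ and a unitary of $C_k$ form a group with trivial commutant in $P=B_k\otimes C_k$. By Fact \ref{average}, there are unitaries $b_k\in B_k$ and $c_k\in C_k$ with
\[\|x_k-\tau(x_k)\|_2\leq\|[x_k,b_kc_k]\|_2+1/k.\]
The right-hand side tends to $0$ along $\U$, because $x$ commutes with $(b_k)_\U$ and $(c_k)_\U$. So $x$ is a scalar.
\end{proof}

\subsection{Reindexing central sequences}

For the diagonal embedding, the extra element is of no help in removing a center.

\begin{lem}\label{reindex}
Set $\C:=N'\cap N^\U$. Suppose that there is $w\in N^\U$ such that only scalars commute with both $w$ and $\C$. Then $\C$ is a factor.
\end{lem}

\begin{proof}
We first express ``$x$ commutes with $\C$'' in terms of the coordinates of $x$. Fix a $\|\cdot\|_2$-dense sequence $(a_j)$ in $(N)_1$ and let $\ell(y):=\sum_j2^{-j}\|[y,a_j]\|_2$. A sequence of contractions $(y_k)$ represents an element of $\C$ exactly when $\lim_{k\to\U}\ell(y_k)=0$. For $x\in N$ and $m\in\mathbb N$, let
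\[\delta_m(x):=\inf\{\ell(y)\ :\ y\in(N)_1,\ \|[x,y]\|_2\geq1/m\},\]
with $\inf\emptyset:=2$. Then
\begin{equation}\tag{$*$}\label{test}
(x_k)_\U\text{ commutes with }\C\iff\lim_{k\to\U}\delta_m(x_k)>0\text{ for all }m.
\end{equation}
Indeed, if $(x_k)_\U$ fails to commute with some $(y_k)_\U\in\C$, where $y_k\in(N)_1$, then for some $m$ we have $\delta_m(x_k)\leq\ell(y_k)$ for $\U$-almost all $k$, so the $m$th limit is $0$. Conversely, if the $m$th limit is $0$, then for $\U$-almost all $k$ we can choose $y_k\in(N)_1$ with $\|[x_k,y_k]\|_2\geq1/m$ and $\ell(y_k)<\delta_m(x_k)+1/k$. These represent an element of $\C$ that does not commute with $(x_k)_\U$.

Now let $z=(z_n)_\U$ lie in the center of $\C$. Put $c:=\|z-\tau(z)\|_2$ and $d_m:=\lim_{n\to\U}\delta_m(z_n)$, so that $d_m>0$ by \eqref{test}. Write $w=(w_k)_\U$ and fix $k$. Since $w_k\in N$, it commutes with $z$. Hence $\U$-almost all $n$ satisfy the finitely many conditions
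\begin{enumerate}
\item $\|[z_n,w_k]\|_2<1/k$;
\item $\delta_m(z_n)>d_m/2$ for $m=1,\dots,k$;
\item $\|z_n-\tau(z_n)\|_2>c-1/k$.
\end{enumerate}
Let $n(k)$ be one such $n$, and set $z':=(z_{n(k)})_\U$. By (1), $z'$ commutes with $w$. By (2) and \eqref{test}, it commutes with $\C$. So $z'$ is a scalar, and (3) gives $c=0$.
\end{proof}

\begin{prop}\label{key}
Suppose that an isomorphism $\Theta:P^\U\to N^\U$ carries some matricial embedding $\pi:N\hookrightarrow P^\U$ to the diagonal embedding. Then $N'\cap N^\U$ is a II$_1$ factor.
\end{prop}

\begin{proof}
$\Theta$ maps $\pi(N)'\cap P^\U$ onto $N'\cap N^\U$, so the latter is infinite-dimensional. If $w$ is given by Lemma \ref{flip}, then Lemma \ref{reindex} applies to $\Theta(w)$.
\end{proof}

\section{Embeddable factors with the generalized Jung property}\label{main}

\subsection{From factorial commutants to unitary equivalence}

The idea of the next lemma is due to Brown \cite[\S 5]{brown}.

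\begin{lem}\label{sum}
If the relative commutant of every embedding $N\hookrightarrow N^\U$ is a II$_1$ factor, then $N$ has the Jung property.
\end{lem}

\begin{proof}
Let $\pi,\rho:N\hookrightarrow N^\U$ be embeddings. Each commutes with a projection of trace $1/2$, and these two projections are unitarily conjugate in $N^\U$. After conjugating $\rho$, we may therefore assume that a single projection $p$ of trace $1/2$ commutes with both. Put $q:=1-p$ and consider the embedding
\[\theta(x):=\pi(x)p+\rho(x)q.\]
The projections $p$ and $q$ have the same trace and lie in the factor $\theta(N)'\cap N^\U$. So this factor contains some $v$ with $v^*v=p$ and $vv^*=q$, and
\[v\pi(x)=v\theta(x)=\theta(x)v=\rho(x)v\qquad(x\in N).\]
Exchanging the roles of $p$ and $q$, we obtain $v'$ with $v'^*v'=q$, $v'v'^*=p$, and $v'\pi(x)=\rho(x)v'$. The unitary $v+v'$ conjugates $\pi$ to $\rho$.
\end{proof}

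\subsection{The main theorem}

\begin{thm}\label{mainthm}
For a separable embeddable II$_1$ factor $N$, the generalized Jung property holds if and only if $N\cong\R$.
\end{thm}

\begin{proof}
One direction is Fact \ref{easy}. For the other, suppose that $N$ has the generalized Jung property, and use Lemma \ref{matricial} to pick a matricial embedding $\pi:N\hookrightarrow N^\U$. Some automorphism carries $\pi$ to the diagonal embedding, so $N'\cap N^\U$ is a II$_1$ factor by Proposition \ref{key}. The relative commutant of any other embedding is the image of this one under an automorphism. By Lemma \ref{sum}, the diagonal embedding is unitarily equivalent to $\pi$, and hence is matricial.

Thus $N\subseteq\prod_\U B_k$ for some matrix subfactors $B_k\subseteq N$. In other words, the $\|\cdot\|_2$-distance from each $x\in N$ to $B_k$ tends to $0$ along $\U$. By Fact \ref{mvn}, $N\cong\R$.
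\end{proof}

\begin{remark}
It is asked in \cite[\S 3.1]{AGKE} whether, in the absence of CH, the generalized Jung property is independent of the ultrafilter. Since $\U$ was arbitrary, Theorem \ref{mainthm} shows that it is for embeddable factors.
\end{remark}

\subsection{Factors elementarily equivalent to $\R$}\label{ee}

In this last subsection we assume CH, as \cite{AGKE} does. The ultrapowers $N^\U$ and $\R^\U$ are then saturated of density character $\aleph_1$, and the usual back-and-forth argument gives the following description of elementarity (see \cite{FHS} and \cite[\S 2.1]{AGKE}). An embedding $j:N\hookrightarrow\R^\U$ is \textbf{elementary} if and only if it extends to an isomorphism $N^\U\to\R^\U$, and $N$ is \textbf{elementarily equivalent} to $\R$ if and only if such a $j$ exists.

\begin{cor}
If $j:N\hookrightarrow\R^\U$ is elementary, then $j(N)'\cap\R^\U$ and $N'\cap N^\U$ are II$_1$ factors.
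\end{cor}

\begin{proof}
By Lemma \ref{matricial}, $j$ is matricial. Let $\Theta$ be the inverse of an isomorphism $N^\U\to\R^\U$ extending $j$. It identifies the two relative commutants, and Proposition \ref{key} applies with $P=\R$.
\end{proof}

\end{document}
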